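\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{The Lifetime and the Boundaries of Desynchronization in Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-term fate of a synchronized network after one of its units is perturbed. Each unit is a piecewise expanding map in which a mixing chaotic saddle coexists with a stable fixed point, and $N$ units are weakly and diffusively coupled on an arbitrary connected graph. Above a coupling threshold, we prove two laws: (i) The desynchronized state is a transient whose mean lifetime is asymptotically the $N$th power of the lifetime of one unit. (ii) The uncertainty exponent of the synchronization basin is positive and of the order of the inverse of that lifetime. On nonlocal rings of fixed relative range, the lifetime grows at least exponentially with $N$ while all other parameters stay fixed. Mixing cannot be dropped: with a two-band saddle, the same perturbation can destroy synchronization permanently.
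\end{abstract}
\maketitle

Coupled systems that share a rhythm are found throughout nature and technology \cite{Pikovsky}, and the response of that rhythm to a local disturbance often decides how they function. A power grid must recover its synchrony \cite{Menck2014}. Ecological populations are protected by its absence, because patches that collapse together cannot rescue one another \cite{Allen}. In both cases one needs to know whether synchrony returns, and how long this takes.

Linear stability \cite{Pecora} and basin volumes \cite{Menck2013} do not give this time. Medeiros, Medrano-T, Caldas, and Feudel \cite{Medeiros2018} showed numerically that perturbing one unit can desynchronize a ring of Duffing oscillators, each having a periodic attractor and a chaotic saddle. They measured uncertainty exponents close to zero, and left open whether the desynchronized state is an attractor or an extremely persistent saddle. The effect has since been found in maps, neuron models, and food chains \cite{Medeiros2019,Medeiros2023,Rossi,Ghosh}, and the most recent of these studies still leaves both alternatives open. Lifetimes that grow exponentially with size are known from simulations and approximate theories \cite{Crutchfield,Tel,Mendonca}, as is the estimate of the uncertainty exponent by the ratio of the escape rate to a Lyapunov exponent \cite{Kantz,Lai}. The closest rigorous results concern uniformly expanding networks, in which an orbit is discarded when one unit leaves the repeller \cite{BardetFernandez} or is stopped when it approaches the diagonal \cite{KL,Faranda}. They do not treat units that reach their attractor, contract there, and are then thrown back into chaos by their neighbors.

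Here we decide between attractor and saddle for a class of units with this behavior, on any connected graph. We obtain the lifetime with its exact prefactor, and from it the uncertainty exponent. The rescue argument of ecology \cite{Allen} suggests that the collapse probabilities of the units should multiply. We prove that they do, although the units are deterministic and interact. All results are analytical.

We consider the network
\begin{equation}
x_i^{t+1}=(1-\sigma)f(x_i^t)+\sigma\sum_{j=1}^N W_{ij}f(x_j^t),
\label{net}
\end{equation}
with $N\ge2$ and $x_i\in[0,1]$. The matrix $W$ is symmetric and nonnegative, with unit row sums. Its graph is connected, with diameter $D$, and $w$ is its smallest positive off-diagonal entry. The ring of Ref.~\cite{Medeiros2018}, with $R$ neighbors on each side, has $w=1/(2R)$. The return map of a unit is
\begin{equation}
f(x)=\begin{cases}ax,&x\in H=[0,h),\\ T(x),&x\in[h,1],\end{cases}\qquad 0<a<1.
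\end{equation}
The unit is thus excitable: it relaxes to rest inside the window $H$ and is chaotic above it. Maps with a laminar and a chaotic zone go back to Ref.~\cite{Chate}. We make three assumptions on $T:[0,1]\to[0,1]$.

(T1) It has $q$ branches separated by cut points $0<c_1<\dots<c_{q-1}<1$. Each branch is $C^2$ up to its ends, and $2<\lambda_-\le|T'|\le\lambda_+$. At a cut point, $T$ takes one of its one-sided limits.

(T2) It is mixing, in the usual sense \cite{Hofbauer} that its transfer operator satisfies $\mathcal P^n\varphi\to\rho\int\varphi$ uniformly for smooth $\varphi$. The invariant density has $\rho_0=\rho(0^+)>0$.

(T3) Neither $T(0)$ nor $T(1)$ vanishes, and the orbits of the end values of the branches never land on a cut point.

Every map obeying (T1) with onto branches and $T(0)=T(1)=1$ qualifies. An example is $T(x)=\big|2|2x-1|-1\big|$, for which $\rho=1$ and $\lambda_\pm=4$. An isolated unit has a chaotic saddle (in one dimension, a repeller), from which it escapes into $H$ at the rate $(1+o(1))\rho_0h$ as $h\to0$ \cite{KL}. We therefore call $\tau_1=1/(\rho_0h)$ the lifetime of one unit.

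The cube $H^N$ is mapped into itself and contracts to the synchronized state $x=0$. Let $\tau$ be the first time at which $x^t\in H^N$. The synchronization basin is then $\{\tau<\infty\}$. Fix $b\in(0,1/2)$ such that $T\ge b$ on $[0,2b]$. Unless stated otherwise, we assume
\begin{equation}
0<h\le b\,\sigma w.
\label{cond}
\end{equation}
We show below that, on the ring, a disturbance cannot spread without this condition, up to the value of $b$. The symbol $o(1)$ refers to $\sigma\to0$ with $T$, $a$, and $W$ fixed, uniformly over all $h$ obeying (\ref{cond}). Our results are the following.

\emph{(i) Lifetime.} Start the units independently, each uniformly in $H$ or uniformly in $[h,1]$, with at least one of the second kind. This includes the perturbation of one unit in a network synchronized to within $h$. With $\kappa=(\rho_0h)^N$,
\begin{equation}
\Pr(\kappa\tau>s)=e^{-s}+o(1),\quad
\langle\tau\rangle=(1+o(1))\,\tau_1^{\,N}
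\label{law}
\end{equation}
for all $s\ge0$. These ensembles and $H^N$ cover the state space, so for small $\sigma$ almost every initial condition synchronizes. No desynchronized attractor has a basin of positive volume.

\emph{(ii) Uncertainty exponent.} Since the basin is dense, its boundary is the closure of $\Sigma=\{\tau=\infty\}$. In any ensemble of (i), let $u(\varepsilon)$ be the probability of starting within $\varepsilon$ of $\Sigma$ \cite{McDonald}. Every limit point $\alpha$ of $\ln u(\varepsilon)/\ln\varepsilon$ as $\varepsilon\to0$ satisfies
\begin{equation}
(1-o(1))\frac{\kappa}{\ln\lambda_+}\le\alpha\le(1+o(1))\frac{\kappa}{\ln\lambda_-}.
\label{alpha}
\end{equation}
For the example above, $\alpha=(1+o(1))h^N/\ln4$.

\emph{(iii) Bounds for all sizes.} Start uniformly in $[h,1]^N$. There is a constant $B$, depending only on $T$, such that
\begin{equation}
\Pr(\tau\le t)\le t\,(Bh)^N
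\label{unif}
\end{equation}
whenever $\sigma\le\sigma_0(T,a,D)$. On a ring with any $N>2R$, for $h\le\sigma\le\sigma_1(T,a)$ and without assuming (\ref{cond}),
\begin{equation}
\Pr(\tau\le t)\le t\,N\,(Bh/\sigma)^{2R+1}.
\label{ring}
\end{equation}
Hence, for one fixed unit and one fixed coupling with $h<\sigma/B$, the lifetime grows at least exponentially with $N$ at fixed $R/N$.

\emph{(iv) Sharper initial synchrony.} Let $T$ be piecewise linear, and perturb only unit $1$. Statements (i) and (ii) still hold if the other units are drawn from $[0,h']$, for any $h'\le h$ with $h\ln(1/h')\to0$. If they are placed exactly at $0$, the resulting line of initial conditions meets the basin boundary in a set of Hausdorff dimension $1-o(1)$.

The mechanism behind these results is that a resting unit is expelled from the window by an active neighbor. The network can therefore come to rest only if all units fall in together. To show this, write $y_i^t=f(x_i^t)$ and $x^{t+1}=Cy^t$, with $C=(1-\sigma)I+\sigma W$. Note that $|x_i^{t+1}-y_i^t|\le\sigma$, and take $\sigma\le b$. Suppose that unit $i$ is in $H$ at times $s\ge1$ and $s+1$, and let $j$ be a neighbor. By (\ref{cond}), $y_j^{s-1}<b$ and $y_j^s<b$. The first inequality gives $x_j^s<2b$. The second then gives $x_j^s\in H$, by the choice of $b$. Iterating along paths of the graph yields two facts.

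(a) A unit that is in $H$ at times $s,\dots,s+D$, with $s\ge1$, forces $\tau\le s$. Up to time $\tau$, a stay in $H$ thus lasts at most $D+1$ steps.

(b) If $\tau\ge2$, no unit is in $H$ at time $\tau-1$.

A third fact follows from (T3). A unit leaving $H$ lands in $[h,2\sigma]$. It then follows the orbit of $0$ under $T$, with an error that vanishes with $\sigma$ over any fixed number of steps. That orbit never returns to $0$, because $T$ can vanish only at cut points. Hence:

(c) For small $\sigma$, the time between two stays of a unit in $H$ exceeds any prescribed number.

Thus the contraction suffered in the window is bounded, and it is undone before the next stay. We record it by weights. Fix $\lambda\in(2,\lambda_-)$, put $\omega_i^0=1$, and let
\begin{equation}
\omega_i^{t+1}=\begin{cases}(a/\lambda)\,\omega_i^t,&x_i^t\in H,\\
\min\{1,(\lambda_-/\lambda)\,\omega_i^t\},&\text{otherwise}.\end{cases}
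\end{equation}
Then $|f'|\,\omega_i^t\ge\lambda\,\omega_i^{t+1}$ on the whole branch containing $x_i^t$. By (a) and (c), for small $\sigma$ every stay begins with weight $1$, and $\omega_i^t\ge\omega_*=(a/\lambda)^{D+1}$ for $t\le\tau+1$. By (b), all weights equal $1$ at time $\tau$ if $\tau\ge2$.

Below, products of vectors and absolute values of matrices are taken entrywise, and distances are in the maximum norm. Expanding $C^{-1}=\sum_{k\ge0}\sigma^k(I-W)^k$ gives, for any vector $\eta\ge0$,
\begin{equation}
|C^{-1}|(\omega\eta)\le\omega\zeta,\qquad \zeta=\eta+E\eta,
\label{inv}
\end{equation}
where $E=\omega_*^{-1}\sum_{k\ge1}\sigma^k(I+W)^k$. The row and column sums of $E$ equal a number $\beta\le4\sigma/\omega_*$, for $\sigma\le1/4$. We take $\sigma$ so small that $\beta\le1$ and $\tilde\lambda=\lambda/(1+\beta)\ge2$.

A \emph{cell} is a product of $N$ branch intervals of $f$, and an \emph{itinerary} is a sequence of cells. For two orbits with a common itinerary, (\ref{inv}) shows that $\max_i|x_i^t-\tilde x_i^t|/\omega_i^t$ grows by at least $\tilde\lambda$ per step. Therefore, up to time $\tau$,
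\begin{equation}
\|x^{t+j}-\tilde x^{t+j}\|\ge\omega_*\tilde\lambda^{\,j}\|x^t-\tilde x^t\|.
\label{expand}
\end{equation}

Next, we describe the structure of the incoherent state, by bounding its density for all times. We use a Lasota--Yorke argument \cite{LY} with envelopes, as in Refs.~\cite{Keller,Saussol}. Bounds with one factor per unit were obtained for a different, uniformly expanding lattice in Ref.~\cite{BardetKeller}. The weights allow us to include the contracting branch.

Let $[r]$ be the centered box with sides $r_1,\dots,r_N$. For a function $p\ge0$ on $\mathbb R^N$, define
\begin{equation}
U_r(p)=\int\sup_{x+[r]}p\;dx,\qquad L_r(p)=\int\inf_{x+[r]}p\;dx.
\end{equation}
Put $m_t=\Pr(\tau\ge t)$. Split the density of $x^t$ on $\{\tau\ge t\}$ into pieces $p_k$, one for each itinerary $k$ at times $0,\dots,t-1$. We use open cells for this, so the pieces are lower semicontinuous and the envelopes are measurable. Each piece has a definite weight vector $\omega^k$. For $\eta\in[0,\delta]^N$, set
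\begin{gather}
Z_t(\eta)=\sum_kU_{\omega^k\eta}(p_k),\qquad Q(\eta)=\prod_i(1+A\eta_i),\nonumber\\
V_t=\sup_{\eta\ne0}\frac{Z_t(\eta)-m_t}{Q(\eta)-1},\qquad M_t=\max\{m_t,V_t\}.\nonumber
\end{gather}
We claim that $\delta>0$, $A\ge2$, and $\theta<1$ can be chosen, depending only on $T$ and $\lambda$, so that for small $\beta$
\begin{equation}
V_{t+1}\le\theta M_t.
\label{LYineq}
\end{equation}

One time step consists of cutting along the cells, applying $f$, and applying $C$. Take $h<c_1/2$. The cut points of $f$, namely $h,c_1,\dots,c_{q-1}$, are then at least $d=\min_k\{c_1/2,\,c_{k+1}-c_k\}$ apart. In one dimension, for $0\le r\le s<d/3$ and $s>0$, cutting along the branch intervals $I$ gives
\begin{equation}
\sum_IU_r(p\,1_I)\le U_r(p)+\frac rs\,U_s(p).
\label{cut}
\end{equation}
Indeed, $U_r(p)$ is the integral over $v>0$ of the length of $O+[r]$, where $O=\{p>v\}$. The sets $(O\cap I)+[r]$ overlap only around cut points, by at most $r$ at each. Where they overlap, $O+[s]$ contains an interval of length $s$ within $3s/2$ of that cut point. These intervals are disjoint, which proves (\ref{cut}). In $N$ dimensions we apply (\ref{cut}) to each coordinate in turn, after taking the supremum over the other coordinates.

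To apply $f$, extend each branch affinely to the real line. The logarithm of the absolute derivative of its inverse has Lipschitz constant at most $K=\sup|T''|/|T'|^2$. If $p$ is supported in a cell and $p'$ is its image density, a change of variables gives $U_{r'}(p')\le e^{K\sum r_i'}U_r(p)$, where $r_i$ is $r_i'$ divided by the least slope of the branch of unit $i$. Applying $C$ replaces the sides $r''$ by at most $|C^{-1}|r''$.

We now work backward from $r''=\omega^{t+1}\eta$. By (\ref{inv}) we may take $r'=\omega^{t+1}\zeta$, and then $r=\omega^t\zeta/\lambda$, which is the same for every cell. We use (\ref{cut}) with $s=\delta\omega^t$ and $\delta<d/3$. Let $Z^+$ denote $Z_{t+1}$ before the itineraries ending in $H^N$ are discarded. Then
\begin{equation}
Z^+(\eta)\le e^{K\sum\zeta_i}\sum_{S\subset\{1,\dots,N\}}Z_t(\xi^S)\prod_{i\in S}\frac{\zeta_i}{\lambda\delta},
\label{step}
\end{equation}
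where $\xi_i^S=\delta$ for $i\in S$, and $\xi_i^S=\zeta_i/\lambda\le\delta$ otherwise. Insert $Z_t\le M_tQ-(M_t-m_t)$. The coefficients in (\ref{step}) add up to at least $1$, and the sum involving $Q$ factorizes. Hence $Z^+-m_t\le M_t(Y-1)$, with
\begin{equation}
Y=\prod_ie^{K\zeta_i}(1+\theta_0A\zeta_i),\qquad\theta_0=\frac{2+1/(A\delta)}{\lambda}.
\nonumber
\end{equation}
Fix $g=A\delta$ so large that $\theta_0<1$, and put $\theta=(1+\theta_0)/2$. Since $\sum_i(E\eta)_i=\beta\sum_i\eta_i$,
\begin{equation}
Y\le\prod_i(1+\theta_0A\eta_i)\,e^{(\beta+2K/A)A\eta_i}\le\prod_i(1+\theta A\eta_i).
\nonumber
\end{equation}
The last inequality holds once $\delta$ and $\beta$ are small, because $A\eta_i\le g$. Expanding the product gives $Y-1\le\theta(Q-1)$. Discarding pieces can only lower the difference between $Z^+$ and the total mass, since $U_r(p)\ge\int p$. This proves (\ref{LYineq}), and with it $M_t\le\max\{1,\theta^tV_0\}$.

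Now take $\eta_i=\delta$ on a set $S$ of units and $\eta_i=0$ elsewhere. The pieces whose weights equal $1$ on $S$ contribute to the joint density of these units at most
\begin{equation}
\delta^{-|S|}Z_t(\eta)\le B_0^{|S|}M_t,\qquad B_0=(1+g)/\delta.
\label{dens}
\end{equation}
For the sum of all pieces, the same bound holds with $B_0/\omega_*$ in place of $B_0$. All weights equal $1$ at time $\tau\ge2$, so
\begin{equation}
\Pr(\tau=t)\le(B_0h)^NM_t\qquad(t\ge2).
\label{haz}
\end{equation}

Statement (iii) follows, with the choice $\lambda=1+\lambda_-/2$. The uniform density on $[h,1]^N$ has $V_0\le1$, so $M_t\le1$. No unit starts in $H$, so (\ref{haz}) also holds for $t=1$. This gives (\ref{unif}).

For (\ref{ring}), discard an itinerary as soon as any unit visits $H$. All retained weights equal $1$. The proof of (\ref{LYineq}) applies with $\omega_*=a/\lambda$ and needs none of (a)--(c). By (\ref{dens}), before the first visit the values $y_j^t$ of a unit and its $2R$ neighbors have joint density at most $(qB_0)^{2R+1}$. The unit enters $H$ only if these values lie in a simplex of volume
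\begin{equation}
\frac{h^{2R+1}(2R/\sigma)^{2R}}{(2R+1)!\,(1-\sigma)}\le\Big(\frac{3h}{\sigma}\Big)^{2R+1}.
\nonumber
\end{equation}
Summing over units and times proves (\ref{ring}), with $B=3qB_0$.

Now we address the persistence of the incoherent state. To exclude an attractor we also need a lower bound on the density. From here on the network is fixed, and the constants in $O(\cdot)$ do not depend on $\sigma$, $h$, or $t$. For scalar $\eta\in(0,\delta]$, define
\begin{equation}
\Delta_t(\eta)=m_t-\sum_kL_{\omega^k\eta}(p_k),\qquad\tilde V_t=\sup_\eta\frac{\Delta_t(\eta)}{\eta}.
\nonumber
\end{equation}
The estimates for applying $f$ and $C$ hold for $L$ with the inequalities reversed and the factor $e^{-K\sum r_i'}$. Since $\tilde\lambda\ge2$, we may take $r=\omega^t\eta/2$. Cutting lowers $L_r$ by at most the mass of the points having some coordinate within $\eta/4$ of a cut point, and by (\ref{dens}) this mass is $O(\eta M_t)$. Discarding pieces lowers $\Delta$. Thus $\Delta_{t+1}(\eta)\le\Delta_t(\eta/2)+K_1\eta M_t$ for a constant $K_1\ge1/\delta$, so
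\begin{equation}
\tilde V_{t+1}\le\tilde V_t/2+K_1M_t.
\label{lower}
\end{equation}

Call a time $t\ge2$ \emph{regular} if $V_t\le m_t$ and $\tilde V_t\le4K_1m_t$. At such a time, (\ref{haz}) gives $m_{t+1}\ge\max\{\theta,3/4\}\,m_t$ for small $h$. By (\ref{LYineq}) and (\ref{lower}), all later times are then regular as well. At regular times, (\ref{dens}) bounds the joint density of any two units, conditioned on $\tau\ge t$, by a constant. The surviving state is therefore incoherent: two given units are within a small distance $\varepsilon$ of each other with probability $O(\varepsilon)$.

The ensembles of (i) have $V_0\le h^{1-N}$ and $\tilde V_0=O(1/h)$. By (\ref{LYineq}) and (\ref{lower}), we have $V_t\le\theta$ and $\tilde V_t\le3K_1$ at some time $t_0=O(\ln(1/h))$. Few orbits synchronize that early. The event $\tau=1$ requires $T(x_i^0)<2h$ for a unit started in $[h,1]$, which has probability $O(h)$. For any fixed $n$, (\ref{haz}) then gives
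\begin{align}
\Pr(\tau\le t_0+n)&\le O(h)+(B_0h)^N\sum_{t\le t_0+n}(1+\theta^th^{1-N})\nonumber\\
&=O(h).
\label{early}
\end{align}
Hence every $t\ge t_0$ is regular.

We can now compute the rate of synchronization. Let $t\ge t_0+n$, and let $p$ be the sum of the pieces at time $s=t-n$. For small cubes of side $r$, regularity gives
\begin{equation}
m_s(1-O(r))\le L_r(p)\le U_r(p)\le m_s(1+O(r)).
\label{flat}
\end{equation}
By (b), $\tau=t$ exactly when no unit is in $H$ at time $t-1$ and $y^{t-1}$ lies in $\mathcal Y=\{y\ge0:Cy\in H^N\}$. This set lies between $[0,h)^N$ and $[0,h/(1-\sigma))^N$, so its volume is $(1+o(1))h^N$.

Consider the chains $z_1,\dots,z_n$ in which $z_1$ is the end of a branch at which $T$ tends to $0$, and $T(z_{j+1})=z_j$. By (T3), $z_1$ is a cut point and no $z_j$ is an end value of a branch. Hence $z_2,\dots,z_n$ are interior to branches, and all points near $z_j$ have the same inverse branches as $z_j$. Also, $C^{-1}$ moves points by $O(\sigma)$.

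For fixed $n$ and small $\sigma$, the states $x^s$ that lead to a given interior point of $\mathcal Y$, with no unit in $H$ at time $t-1$, therefore correspond one to one to $N$-tuples of chains. Each such state is within $O(\sigma)$ of $(z_n^{(1)},\dots,z_n^{(N)})$. Its inverse Jacobian is $(1+O(\sigma))\prod_i|(T^n)'(z_n^{(i)})|^{-1}$. The measure
\begin{equation}
\nu_n=\sum_{\rm chains}|(T^n)'(z_n)|^{-1}\,\delta_{z_n}
\nonumber
\end{equation}
satisfies $\int\varphi\,d\nu_n=\mathcal P^n\varphi(0^+)$. By (T2), the $\nu_n$-measure of any interval tends to $\rho_0$ times its length.

Divide $[0,1]^N$ into cubes of side $\ell$, and group the $N$-tuples by the cube containing their endpoint. For small $\sigma$, the corresponding states $x^s$ lie in the box of side $4\ell$ around every point of that cube. It follows that the density of $y^{t-1}$ on $\mathcal Y$ lies between $\rho_0^NL_{4\ell}(p)$ and $\rho_0^NU_{4\ell}(p)$. The relative errors in these bounds vanish if first $n$ is taken large and then $\sigma$ small. Moreover, $m_s/m_t=1+o(1)$ by (\ref{haz}). Choosing $\ell$, then $n$, then $\sigma$, and using (\ref{flat}), we obtain
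\begin{equation}
\Pr(\tau=t\mid\tau\ge t)=(1+o(1))\,\kappa,
\label{rate}
\end{equation}
uniformly for $t\ge t_0+n$. Together with (\ref{early}) and $\kappa t_0\to0$, this proves (i).

The uncertainty exponent follows from this rate. To bound $u(\varepsilon)$ from above, fix a small $\gamma>0$ and let $t$ be the integer part of $(1-\gamma)\ln(1/\varepsilon)/\ln\lambda_+$. Suppose that $\tau\le t$, and that at each time $s\le\tau$ all units are farther than $\lambda_+^s\varepsilon$ from the cut points of $f$. Then all initial conditions within $\varepsilon$ have the same itinerary up to $\tau$, and they synchronize. By (\ref{dens}),
\begin{equation}
u(\varepsilon)\le m_{t+1}+K_2\,\varepsilon^\gamma,
\nonumber
\end{equation}
with $K_2$ independent of $\varepsilon$. With (\ref{rate}), and since $\kappa\to0$ and $\gamma$ is arbitrary, this gives the lower bound in (\ref{alpha}).

For the other bound, fix $\ell=\omega_*/(8K_1)<d$. For small $\sigma$, every closed cube of side $\ell$ in $[0,1]^N$ contains a point whose orbit avoids the window. Indeed, since $\lambda>2$, each side contains a closed interval of length $\ell/\lambda$ inside one branch of $T$ and above $h$. The image of the product of these intervals contains a cube of side $(1-2\sigma)\ell\lambda_-/\lambda\ge\ell$. Repeating this step gives nested compact sets, whose intersection contains the required point.

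At a regular time, $\Delta_t(1/(8K_1))\le m_t/2$. At least half of the mass $m_t$ therefore belongs to pieces that are positive on a cube of side $\ell$. The set of initial conditions of each such piece meets $\Sigma$, and by (\ref{expand}) its diameter is at most $\tilde\lambda^{-t}/\omega_*$. Thus
\begin{equation}
u(\tilde\lambda^{-t}/\omega_*)\ge m_t/2.
\nonumber
\end{equation}
Since $\lambda$ may be chosen arbitrarily close to $\lambda_-$, (\ref{rate}) gives the upper bound in (\ref{alpha}), which completes (ii).

We turn to (iv), where $T$ is piecewise linear and the images of a line consist of straight segments. We compare their stretching with their fragmentation, as in the growth lemmas for maps with singularities \cite{Chernov}. Fix $n$. A unit that comes near a cut point of $T$ next moves near an end value of a branch. If that value is $0$, the unit may stay in $H$ for at most $D+1$ steps and then leave it near $0$. In every case it then follows an orbit of $T$ that avoids $0$ and the cut points. Hence there is an $r>0$ such that, for small $\sigma$, a unit is within $r$ of a cut point of $f$ at most $D+3$ times in any $n$ consecutive steps up to $\tau$.

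Put $\ell=r\lambda_+^{-n}$. During $n$ steps, a segment of length at most $\ell$ therefore splits into at most $J=2^{N(D+3)}$ fragments, a number independent of $n$. By (\ref{expand}), each surviving fragment is stretched by at least $G=\omega_*2^n$. The points that reach $H^N$ occupy a length at most $nJh/\omega_*$ of the original segment. We take $n$ so large that $G\ge8J$.

Every $n$ steps, divide the fragments longer than $\ell$ into parts with lengths between $\ell/2$ and $\ell$. Let $z$ be the sum, over all fragments and parts, of probability divided by length. In one round $z$ changes to at most $Jz/G+2/\ell$, so it stays bounded. Hence $\Pr(\tau\le t)=O(ht)$ for $t\ge1$, for every fixed position of the unperturbed units in $H$. When these units are drawn from $[0,h']$, we have $t_0=O(\ln(1/h'))$, and this estimate replaces (\ref{early}). The rest of the proofs of (i) and (ii) is unchanged.

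For the dimension, start from a segment of length $\ell$ on the line $x_2=\dots=x_N=0$. After $n$ steps, select nonoverlapping closed segments of length $\ell$ in the surviving fragments, losing at most $2\ell$ from each fragment. For small $h$, their preimages fill at least half of the original segment, and each fills at most a fraction $1/G$ of it. Repeating the construction gives a compact subset of $\Sigma$.

Share a unit mass among the children of each interval in proportion to their lengths. An interval $I$ of generation $k$ then has mass at most $2^k|I|/\ell$ and length at most $\ell G^{-k}$. Given any interval of length $\varepsilon<\ell$, take the maximal intervals of the construction that meet it and have length at most $\varepsilon$. They satisfy $G^{k-1}<\ell/\varepsilon$, and their total length is at most $3\varepsilon$. The given interval thus has mass at most $6(\varepsilon/\ell)^{1-\ln2/\ln G}$. By the mass distribution principle \cite{Falconer}, the dimension is at least $1-\ln2/\ln G$. Since $n$ may be arbitrarily large as $\sigma\to0$, (iv) follows.

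Finally, we examine the role of the coupling strength and of mixing. Suppose that $\sigma W_{j1}\le(1-a)h$ for all $j\ne1$, and that only unit $1$ starts outside $H$. By induction, every other unit satisfies $x_j^{t+1}<ah+\sigma W_{j1}\le h$ forever, so the disturbance never spreads. On the ring, the threshold value of $\sigma/(2Rh)$ therefore lies between $1-a$ and $1/b$. A coupling of the same order as the window is enough to raise the lifetime to the $N$th power.

Without mixing, the conclusion can fail. Let $T$ map $[0,\frac13]$ onto $[\frac34,1]$ and $[\frac23,1]$ onto $[0,\frac14]$, each by four linear branches of slope $\pm3$. Let it map $(\frac13,\frac23)$ linearly onto $(0,1)$. Almost every orbit leaves the middle third, and $T^2$ is an ergodic map of $[0,\frac14]$ with onto branches. An isolated unit therefore still falls into $H$ almost surely.

In the network, take $\sigma\le1/12$ and $h\le3\sigma w/4$. Suppose that two neighbors satisfy $x_i\in[h,\frac13]$ and $x_j\in[\frac23,1]$. After one step $x_i\ge\frac23$ and $3\sigma w/4\le x_j\le\frac13$, whatever the other units do. The two have exchanged roles, so they never synchronize. Starting one unit anywhere in $[h,\frac13]$, with all others in $H$, creates such a pair in one step. Here the desynchronized state has a trapping region. A related rescue by out-of-phase motion was described for two ecological patches in Ref.~\cite{Vortkamp}.

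In summary, the coexistence of a periodic attractor and a chaotic saddle does not by itself decide whether desynchronization is permanent. For the mixing units studied here it is a transient of mean length asymptotic to $\tau_1^N$. Its basin boundary has zero volume, so the basin is not riddled, but the uncertainty exponent is only of order $\tau_1^{-N}$. These results have three limits. They concern interval maps with a threshold, and do not settle the question for the Duffing ring itself. The exact law (\ref{law}) holds for each fixed network at weak coupling, and we have no exponential bound for $N\to\infty$ at fixed $R$ and $\sigma$. We also have not determined the lifetime on the exact line of (iv), which on a ring is confined to a mirror-symmetric subspace and need not obey (\ref{law}).

\begin{thebibliography}{99}
\bibitem{Pikovsky} A. Pikovsky, M. Rosenblum, and J. Kurths, \emph{Synchronization} (Cambridge University Press, 2001).
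\bibitem{Menck2014} P. J. Menck, J. Heitzig, J. Kurths, and H. J. Schellnhuber, Nat. Commun. \textbf{5}, 3969 (2014).
\bibitem{Allen} J. C. Allen, W. M. Schaffer, and D. Rosko, Nature \textbf{364}, 229 (1993).
\bibitem{Pecora} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{Menck2013} P. J. Menck, J. Heitzig, N. Marwan, and J. Kurths, Nat. Phys. \textbf{9}, 89 (2013).
\bibitem{Medeiros2018} E. S. Medeiros, R. O. Medrano-T, I. L. Caldas, and U. Feudel, Phys. Rev. E \textbf{98}, 030201(R) (2018); arXiv:1807.10688.
\bibitem{Medeiros2019} E. S. Medeiros, R. O. Medrano-T, I. L. Caldas, T. T\'el, and U. Feudel, Phys. Rev. E \textbf{100}, 052201 (2019).
\bibitem{Medeiros2023} E. S. Medeiros, O. Omel'chenko, and U. Feudel, arXiv:2307.06918.
\bibitem{Rossi} K. L. Rossi, E. S. Medeiros, P. Ashwin, and U. Feudel, arXiv:2411.14132.
\bibitem{Ghosh} S. Ghosh \emph{et al.}, arXiv:2605.19456.
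\bibitem{Crutchfield} J. P. Crutchfield and K. Kaneko, Phys. Rev. Lett. \textbf{60}, 2715 (1988).
\bibitem{Tel} T. T\'el and Y.-C. Lai, Phys. Rep. \textbf{460}, 245 (2008).
\bibitem{Mendonca} H. M. Mendonca, R. T\"onjes, and T. Pereira, arXiv:2307.01606.
\bibitem{Kantz} H. Kantz and P. Grassberger, Physica D \textbf{17}, 75 (1985).
\bibitem{Lai} Y.-C. Lai and R. L. Winslow, Phys. Rev. Lett. \textbf{74}, 5208 (1995).
\bibitem{BardetFernandez} J.-B. Bardet and B. Fernandez, arXiv:1006.5528.
\bibitem{KL} G. Keller and C. Liverani, J. Stat. Phys. \textbf{135}, 519 (2009).
\bibitem{Faranda} D. Faranda, H. Ghoudi, P. Guiraud, and S. Vaienti, arXiv:1708.00191.
\bibitem{Chate} H. Chat\'e and P. Manneville, Physica D \textbf{32}, 409 (1988).
\bibitem{Hofbauer} F. Hofbauer and G. Keller, Math. Z. \textbf{180}, 119 (1982).
\bibitem{McDonald} S. W. McDonald, C. Grebogi, E. Ott, and J. A. Yorke, Physica D \textbf{17}, 125 (1985).
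\bibitem{LY} A. Lasota and J. A. Yorke, Trans. Am. Math. Soc. \textbf{186}, 481 (1973).
\bibitem{Keller} G. Keller, Z. Wahrscheinlichkeitstheor. Verw. Geb. \textbf{69}, 461 (1985).
\bibitem{Saussol} B. Saussol, Isr. J. Math. \textbf{116}, 223 (2000).
\bibitem{BardetKeller} J.-B. Bardet and G. Keller, Nonlinearity \textbf{19}, 2193 (2006).
\bibitem{Chernov} N. Chernov, J. Stat. Phys. \textbf{94}, 513 (1999).
\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry} (Wiley, 1990), Chap. 4.
\bibitem{Vortkamp} I. Vortkamp, S. J. Schreiber, A. Hastings, and F. M. Hilker, arXiv:2004.11219.
\end{thebibliography}

\end{document}
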